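\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\hH}{\widehat H}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{~~\rule{2.5mm}{2.5mm}\par\medskip}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}
\title{Characteristic Relations on Reflection Equation Algebras\\
of Arbitrary Hecke Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newton relations and a monic Cayley-Hamilton identity are derived for the
Reflection Equation (RE) algebra of any Hecke symmetry. The symmetry need not be
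even or closed, and the field and the parameter $q$ are arbitrary. The order of the
identity is the largest $p$ for which the Hecke algebra acts faithfully on
$V^{\otimes p}$. We show that $p\le(\dim V)^2$ and that this order cannot be lowered.
For a closed symmetry the coefficients can be taken in the RE algebra itself.
For complex $q$ which is not a root of unity we describe all relations between
the $R$-matrices and the matrix of generators.
\end{abstract}

\section{Introduction}

An $R$-matrix acting in $V\otimes V$ gives rise to several algebras of quantum matrices.
In the Reflection Equation algebra $\cL$, which originates in Cherednik's work \cite{Ch},
the ordinary powers of the generating matrix $L$ behave much like those of a
numerical matrix. For the standard quantum linear group, characteristic relations
for $L$ were found in \cite{NT,PS}. Gurevich, Pyatov and Saponov \cite{GPS1} proved
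Newton relations and a monic Cayley-Hamilton identity of order $p$ for every closed
even Hecke symmetry of rank $p$, with $q$ not a root of unity.

Their theorem was extended to other quantum matrix algebras in \cite{IOP}, and to
symmetries of bi-rank $(m|n)$ in \cite{GPS2,GPS3}. The identity of \cite{GPS2} has order
$m+n$ and central coefficients, but for $mn>0$ it is not monic. All these papers
need the symmetry to be closed (skew-invertible) in order to define the quantum trace,
and they restrict $q$ in order to use Young projectors. Non-closed
symmetries do exist, see \cite{Hai,Skr}.

We show here that the theorem of \cite{GPS1} has a monic extension to every Hecke symmetry,
over any field and for any $q$. The role of the rank is played by the largest number $p$
such that the Hecke algebra acts faithfully on $V^{\otimes p}$. It never exceeds
$(\dim V)^2$, and for bi-rank $(m|n)$ it equals $mn+m+n$. The coefficients
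are commuting matrices built from $R$ and $L$, and no monic identity with
such coefficients has smaller order. If the symmetry is closed, we get a monic identity of order
$p$ with coefficients in $\cL$, in general not central, and we prove that $p$ is the least order
for arbitrary coefficients in $\cL$. Finally, for complex $q$ which is not a root of unity,
we find all relations between $L$ and the matrices $R_i$: they are exactly the relations of an
explicit model with $m+n$ commuting eigenvalues. It follows that $m+n$ is the least order of a
non-monic identity, again without closedness.

The closest earlier result on monic identities concerns supermatrices in characteristic zero.
Eisenbud and Weyman \cite{EW} showed that the annihilator of the cokernel of a generic
supermatrix is generated in degree $mn+m+n$. Applied to $u-L$, this gives our identity of order $p$
and its minimality when $R$ is the superpermutation. The same degree governs Razmyslov's
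trace identities \cite{Raz}. The idea of deriving a Cayley-Hamilton identity from an element that
vanishes on a tensor power goes back to Razmyslov and Procesi. The use of a linear dependence among
permutation braids as a substitute for duality is due to Etingof and Penneys \cite{EP}.
Our derivative $\partial$ is a version of the quantum partial derivatives of \cite{GPeS},
and the elements $\Theta_{r,s}$ below were suggested by the Capelli identities \cite{GPeS,Z}.

Section 2 introduces the rank, the trace and the derivative for an arbitrary Hecke symmetry.
Section 3 contains the Newton relations, the Cayley-Hamilton theorem and the proof that its
order is minimal. The complete set of relations is described in Section 4.

\section{Preliminaries}

\noindent{\bf Hecke symmetries and related algebras.}\par\smallskip

Let $V$ be a space of dimension $N\ge1$ over any field, let $q\neq0$, and put $\lambda=q-q^{-1}$.
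A {\em Hecke symmetry} is an operator $R\in\End(V\otimes V)$ such that
$$
R_1R_2R_1=R_2R_1R_2,\qquad R^2=I+\lambda R .
$$
Here $R_i$ acts in the factors $i,i+1$ of a tensor power of $V$. For an $N\times N$ matrix $M$,
we write $M_i$ for its copy in the $i$-th factor. The {\em RE algebra} $\cL=\bigoplus\cL_d$ is
generated in degree one by the entries of a matrix $L$, with the relation
$$
R_1L_1R_1L_1=L_1R_1L_1R_1 .
$$

Let $H_k$ be the Hecke algebra with generators $T_1,\dots,T_{k-1}$, where $T_i^2=1+\lambda T_i$,
and basis $T_w$, $w\in S_k$. The coefficient of $1$ in $T_uT_v$ is $\delta_{uv,1}$.
Let $\hH_k$ be obtained by adjoining a generator $X_1$ of degree one which commutes with
$T_1X_1T_1$ and with all $T_i$, $i\ge2$. The assignment $T_i\mapsto R_i$, $X_1\mapsto L_1$ maps
$\hH_k$ to $\End(V^{\otimes k})\otimes\cL$. We write $f\approx g$ if the images of $f$ and $g$ are equal;
this is not affected by enlarging $k$. In formulas involving matrices or traces, elements of
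$\hH_k$ stand for their images. Put
$$
D_k=T_k\cdots T_1,\quad U_k=T_1\cdots T_k,\quad X_{k+1}=D_kX_1U_k,\quad
Y_{k+1}=D_kX_1D_k^{-1},\quad Z_k=X_1\cdots X_k .
$$
Empty products equal $1$. Note that $Y_{k+1}$ is represented by $L_1$ conjugated by a numerical matrix.

The algebra $\hH_k$ is the polynomial part of the affine Hecke algebra, and we use its standard
properties. The $X_i$ commute, $T_i$ commutes with $X_j$ for $j\ne i,i+1$, and symmetric polynomials
in $X_1,\dots,X_k$ are central. The elements $X_1^{a_1}\cdots X_k^{a_k}T_w$ form a basis, also over
$\mathbb Z[q,q^{-1}]$.

\head{Block braids and closedness.}

Let $f\mapsto f^{[k]}$ be the shift $T_i\mapsto T_{i+k}$, $Y_i\mapsto Y_{i+k}$.
Let $B_{k,l}=T_w$, where $w$ sends $1,\dots,l$ to $k+1,\dots,k+l$ and sends $l+1,\dots,l+k$ to $1,\dots,k$.
Thus $B_{k,1}=D_k$ and $B_{1,k}=U_k$. The braid relations give
\begin{gather}
B_{k,l}\,f=f^{[k]}B_{k,l},\qquad B_{k,l}\,a^{[l]}=a\,B_{k,l}\qquad(f\in\hH_l,\ a\in H_k),\label{B1}\\
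B_{j+k,l}=B_{k,l}^{[j]}\,B_{j,l},\qquad B_{k,l}=B_{k,l-1}\,D_k^{[l-1]} .\label{B2}
\end{gather}
In particular $f^{[k]}$ commutes with $H_k$, and the image of $af^{[k]}$ is conjugate to $f\otimes a$.

The symmetry is {\em closed} \cite{Gur} if $M\mapsto\Tr_{(2)}(RM_2)$ is a bijection of $\End(V)$.
Equivalently, $R_{ij}^{j'i'}$ is invertible as a matrix with rows $(i,j')$ and columns $(j,i')$.
In this case, for multi-indices $I,I'$ of length $k$ and $J,J'$ of length $l$,
\begin{equation}\label{cl}
(B_{k,l})_{IJ}^{J'I'}\ \text{ is invertible as a matrix with rows $(I,J')$ and columns $(J,I')$},
\end{equation}
since it is a product of $kl$ copies of the previous matrix.

\head{The rank.}

We define the {\em rank} $p$ of $R$ as the supremum of the $k$ for which $H_k$ acts faithfully on
$V^{\otimes k}$. For the even symmetries of \cite{GPS1} this is the usual rank (see Section 4).
The symmetries $R^{-1}$ and $PRP$, where $P$ is the flip, have the same rank as $R$.

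\begin{lemma}\label{indep}
Let $r<p$ and $l\ge0$. If $g_1,\dots,g_{r+1}\in\End(V^{\otimes(l+r)})$ satisfy
$$
\sum_{i=1}^{r+1}g_i\,R_{l+r}R_{l+r-1}\cdots R_{l+i}=0
$$
on $V^{\otimes(l+r+1)}$, then all $g_i$ vanish. Consequently $p\le N^2$.
\end{lemma}
\begin{proof}
Taking matrix entries in the first $l$ factors, we may assume $l=0$. Put $Q_i=T_r\cdots T_i$.
Let $\mathcal S\subset H_{2r+1}$ be spanned by the products $h^{[r]}z$, where $h\in H_{r+1}$ and $z$ commutes with
$H_{r+1}$. Since $h^{[r]}$ commutes with the $g_i$, we have
\begin{equation}\label{ins}
\sum_i g_i\Psi Q_i=0\qquad\text{for all }\Psi\in\mathcal S .
\end{equation}

Let $\Theta_{r,s}=\sum T_w\in H_{r+s}$, the sum over all products
$w=(j_1,r+1)\cdots(j_s,r+s)$ of disjoint transpositions with $j_a\le r$. This element commutes with $H_r$.
Indeed, let $s_i=(i,i+1)$ with $i<r$. If $w$ fixes $i$ and $i+1$, then $T_w$ commutes with $T_i$. The other $w$ fall into pairs
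$w$, $s_iws_i$ whose lengths differ by two, and $T_w+T_iT_wT_i$ commutes with $T_i$.

Split $\Theta_{r+1,s}$ according to the value $w(r+1)=r+1+a$, and delete the points $r+1$ and $r+1+a$ from $w$.
What remains is an arbitrary term of $\Theta_{r,s}$ if $a=0$, and of $\Theta_{r,s-1}$ if $a>0$.
The deleted points take part in $2s$ inversions in the first case and in $2s-1+2(s-a)$ in the second.
So the lengths add in every term of the formula
$$
\Theta_{r+1,s}=U_s^{[r]}\,\Theta_{r,s}D_s^{[r]}
+\sum_{a=1}^sU_{s-a}^{[r+a]}U_s^{[r]}\,\Theta_{r,s-1}D_{s-1}^{[r]}\,D_{s-a}^{[r+a]} .
$$
Both $\Theta_{r+1,s}$ and $D_{s-a}^{[r+a]}$ commute with $H_{r+1}$. By induction on $s$,
we get $\Theta_{r,s}D_s^{[r]}\in\mathcal S$ for $s\le r$. For $s=r$, formula (\ref{B2}) gives
$$
\Theta_{r,r}D_r^{[r]}=\sum_{w\in S_r}T_wT_{w^{-1}}^{[r]}B_{r,r}D_r^{[r]}
=\sum_{w\in S_r}T_wT_{w^{-1}}^{[r]}B_{r,r+1}.
$$
Insert this into (\ref{ins}), move $B_{r,r+1}$ to the right by (\ref{B1}), and cancel it. The result is
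$$
\sum_{i,w}g_iT_w\otimes T_{w^{-1}}Q_i=0\quad\text{in }\End(V^{\otimes r})\otimes\End(V^{\otimes(r+1)}).
$$
The elements $T_{w^{-1}}Q_i$ form a basis of $H_{r+1}$, which acts faithfully. Hence $g_i=0$.
Comparing dimensions gives $(r+1)N^{2r}\le N^{2r+2}$ for every $r<p$.
\end{proof}

\head{Quantum trace.}

The element $x$ in the next lemma replaces the top antisymmetrizer. Part (c) is a form of the known
properties of skew-invertible matrices \cite{O}; we prove it because $q$ is arbitrary.

\begin{lemma}\label{trace}
{\rm(a)} For $k=p$ there are $x,a_\alpha,b_\alpha\in H_k$ such that, on $V^{\otimes(k+1)}$,
\begin{equation}\label{LC}
x\approx\sum_\alpha a_\alpha T_kb_\alpha,\qquad x\not\approx0 .
\end{equation}
{\rm(b)} There is a functional $\tr M=\Tr(\cC M)$ on $\End(V)$ with $\tr_{(2)}R=I$.

\noindent
{\rm(c)} If $R$ is closed, then $R^{-1}$ is closed, $\cC$ is invertible, and
$\tr_{(2)}(RM_1R^{-1})=(\tr M)I$ for all $M$.
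\end{lemma}
\begin{proof}
(a) Take a nonzero $y\in H_{p+1}$ with $y\approx0$. Multiplying by a suitable $T_w$, we make its coefficient of $1$
nonzero. Let $x$ be the first component of $y$ in $H_{p+1}=H_p\oplus H_pT_pH_p$. Then $x\ne0$, so $x\not\approx0$.

(b) Conjugation by the longest element of $H_{p+1}$ turns (\ref{LC}) into
$\bar x^{[1]}\approx\sum\bar a_\alpha^{[1]}T_1\bar b_\alpha^{[1]}$, with $\bar x,\bar a_\alpha,\bar b_\alpha\in H_p$.
Choose a functional $\theta$ on $\End(V^{\otimes p})$ with $\theta(\bar x)=1$, and put
$\tr M=\theta(\sum\bar a_\alpha M_1\bar b_\alpha)$.

(c) Let $\tau=\tr I$. Part (a) for $R^{-1}$ gives $x'\approx\sum a'_\alpha T_p^{-1}b'_\alpha$ with $x'\not\approx0$.
Taking $\tr_{(p+1)}$ we get $\tau x'\approx(1-\lambda\tau)\sum a'_\alpha b'_\alpha$, so $\lambda\tau\ne1$.
If $\Tr_{(2)}(R^{-1}M_2)=0$, then $M=\lambda(\Tr M)\,\cC$ because $R$ is closed. Taking the trace gives $\Tr M=0$, so $M=0$.
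Thus $R^{-1}$ is closed.

Next, $\tr_{(3)}(R_2R_1R_2^{-1})=\tr_{(3)}(R_1^{-1}R_2R_1)=I$. The entries of $R_1$ with respect to the first factor
span $\End(V)$, and this yields the last formula of (c).
Suppose that $\cC M=0$. Then $\Tr_{(2)}(\cC_2RM_1M'_1R^{-1})=0$ for all $M'$. Since $R^{-1}$ is closed, $\cC_2RM_1=0$.
Applying $\Tr_{(2)}$ gives $M=0$.
\end{proof}

We fix such a functional. For closed $R$ it is unique, and it is the usual quantum trace.

\head{Quantum derivative.}

There are homomorphisms $\varphi,\psi:\cL\to\End(V)\otimes\cL$ and a linear map
$\partial:\cL\to\End(V)\otimes\cL$ such that
$$
\varphi(L)=R_1L_1R_1,\quad\psi(L)=R_1^{-1}L_1R_1,\quad\partial L=R_1,\quad
\partial(ab)=\varphi(a)\,\partial b+\partial a\,\psi(b).
$$
These maps are applied to matrices entrywise, and the new tensor factor is always placed first.
To prove that they exist, put $X'=T_1^{-1}X_1T_1$ and
$\Lambda=\left(\begin{smallmatrix}X_2&T_1\\0&X'\end{smallmatrix}\right)$.
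We must check that $\Lambda T_2\Lambda$ commutes with $T_2$. This is clear for its diagonal entries
$X_2X_3T_2^{-1}$ and $D_2^{-1}(X_1T_1X_1)D_2$. The remaining entry is $FT_2+T_2^{-1}F$ with $F=T_1T_2X_1T_1$,
and its product with $T_2$ on either side equals $F+T_2FT_2$.

The same computation defines compatible maps $\hH_k\to\hH_{k+1}$, with $\varphi(T_i)=\psi(T_i)=T_{i+1}$ and $\partial T_i=0$.
For $f\in\hH_k$,
\begin{equation}\label{diff}
\psi(f)=D_k^{-1}fD_k,\qquad\varphi(f)-\psi(f)=\lambda X_1\,\partial f .
\end{equation}
Both formulas hold on generators. The two sides of the second obey the same Leibniz rule, because $X_1$ commutes with the
image of $\varphi$. Note also that $\varphi(X_j)=X_{j+1}$ and $\partial X_j=T_j\cdots T_1\cdots T_j=U_{j-1}D_j$.

\begin{lemma}\label{der}
Let $G\in\hH_k$ have degree $r-1$, and put $Q_i=T_{k+r-1}\cdots T_i$. Then
\begin{equation}\label{dXG}
\partial^r(X_1G)=\sum_{i=1}^r(T_r\cdots T_i\cdots T_r)\,Q_i^{-1}(\partial^{r-1}G)\,Q_i .
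\end{equation}
Moreover,
\begin{equation}\label{dZ}
\partial^dZ_d=\sum_{w\in S_d}T_w^{[d]}\,B_{d,d}\,T_{w^{-1}}^{[d]} .
\end{equation}
\end{lemma}
\begin{proof}
We have $\partial(X_j\partial^{j-1}G)=X_{j+1}\partial^jG+\partial X_j\,D_{k+j-1}^{-1}(\partial^{j-1}G)D_{k+j-1}$.
The remaining $r-j$ derivatives turn the last summand into the term $i=r-j+1$ of (\ref{dXG}).
Since $\partial^rG=0$, formula (\ref{dXG}) follows.

Put $F_d=U_{d-1}Z_{d-1}D_d$. From $Z_d=X_dZ_{d-1}$ we get $\partial Z_d=X_{d+1}\partial Z_{d-1}+F_d$.
The relation $D_dT_d=T_{d-1}T_dD_{d-1}$ gives $T_dF_dT_d=X_{d+1}F_{d-1}$. By induction,
$$
\partial Z_d=\sum_{i=1}^dT_{i+1}\cdots T_d\;U_{d-1}Z_{d-1}D_d\;T_d\cdots T_{i+1}.
$$
Apply $\partial^{d-1}$ and use (\ref{dZ}) for $d-1$. By (\ref{B1}), the factors $T_{w^{\pm1}}^{[d-1]}$ pass outwards through
$U_{d-1}^{[d-1]}$ and $D_d^{[d-1]}$ and become $T_{w^{\pm1}}^{[d]}$. In the middle there remains
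$U_{d-1}^{[d-1]}B_{d-1,d-1}D_d^{[d-1]}=B_{d,d}$. The elements $T_i\cdots T_{d-1}T_w$, $w\in S_{d-1}$, run through the
standard basis of $H_d$, which proves (\ref{dZ}).
\end{proof}

\section{Newton relations and Cayley-Hamilton theorem}

Let $R$ be any Hecke symmetry. Fix a relation of the form (\ref{LC}); by Lemma \ref{trace} we can take $k=p$.
Let $e_j$ be the elementary symmetric polynomials in $X_1,\dots,X_k$. We introduce two sets of matrices on $V^{\otimes k}$:
$$
s(j)=q\,x\,\tr_{(k+1)}Y_{k+1}^{\,j},\qquad\sigma(j)=x\,e_j .
$$
The $\sigma(j)$ commute with each other. For closed $R$, Lemma \ref{trace}(c) gives $s(j)=q\,x\,\tr L^j$.
Since $Y_{k+1}$ commutes with $H_k$ and $Y_{k+1}T_k=T_kY_k$, relation (\ref{LC}) implies
\begin{equation}\label{key}
Y_{k+1}^{\,j}\,x\approx\sum_\alpha a_\alpha T_kY_k^{\,j}b_\alpha,\qquad
s(j)\approx q\sum_\alpha a_\alpha Y_k^{\,j}b_\alpha .
\end{equation}

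The {\em even case} is the following. Let $A_k=\sum_{w\in S_k}(-q)^{-\ell(w)}T_w$, and suppose that $A_{k+1}\approx0$ and
$A_k\not\approx0$. Put $a=q^{-1}\sum_{i=1}^k(-q)^{i-k}T_i\cdots T_{k-1}$. Then $aA_{k-1}=q^{-1}A_k$ and
$A_{k+1}=(1-aT_k)A_k$. So (\ref{LC}) holds in the form $A_k\approx aT_kA_k$.

\begin{prop}\label{newton}
For every $i\ge0$,
\begin{equation}\label{N1}
\sum_{j=0}^i(-1)^js(j)\,e_{i-j}\approx
q\sum_\alpha a_\alpha D_{k-1}\,e_i(X_2,\dots,X_k)\,D_{k-1}^{-1}b_\alpha .
\end{equation}
The right side vanishes for $i\ge k$. In the even case, for $1\le i\le k$, the relations become
\begin{equation}\label{N2}
(1+q^{-2}+\dots+q^{2-2i})\,\sigma(i)+\sum_{j=1}^i(-1)^js(j)\,e_{i-j}\approx0 .
\end{equation}
\end{prop}
\begin{proof}
Conjugate the identity $\sum_j(-X_1)^je_{i-j}=e_i(X_2,\dots,X_k)$ by $D_{k-1}$. As the $e_j$ are central in $\hH_k$,
formula (\ref{key}) gives (\ref{N1}).

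In the even case put $t=q^{-2}$ and $[j]=1+t+\dots+t^{j-1}$. The right side of (\ref{N1}) is $qaEA_k$, where
$E=D_{k-1}e_i(X_2,\dots,X_k)D_{k-1}^{-1}$. We claim that it equals $t^i[k-i]\,A_ke_i$ in $\hH_k$.
Since $\hH_k$ is free over $\mathbb Z[q,q^{-1}]$, we may check this with $q$ an indeterminate.
The element $E$ commutes with $A_{k-1}$, so
$$
[k-1]!\;qaEA_k=A_k\,e_i(X_2,\dots,X_k)\,A_k .
$$
For $j_1<\dots<j_i$, the relation $X_{j+1}=T_jX_jT_j$ gives
$A_kX_{j_1}\cdots X_{j_i}A_k=t^{\sum_c(j_c-c)}A_kZ_iA_k$. Summing over subsets, we obtain
$$
A_k\,e_i(X_2,\dots,X_k)\,A_k=t^i\binom{k-1}{i}_tA_kZ_iA_k,\qquad
[k]!\,A_ke_i=\binom ki_tA_kZ_iA_k .
$$
The claim follows. For $i=0$ it gives $s(0)\approx[k]\,x$. Now $[k]-t^i[k-i]=[i]$ yields (\ref{N2}).
\end{proof}

\begin{prop}\label{CH}
For every Hecke symmetry, the matrix $Y_{k+1}=D_kL_1D_k^{-1}$ satisfies
\begin{equation}\label{CH1}
\sum_{j=0}^k(-1)^j\,Y_{k+1}^{\,k-j}\,\sigma(j)\approx0 .
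\end{equation}
The leading coefficient $\sigma(0)=x$ is a nonzero numerical matrix. If $R$ is closed and $\theta$ is a functional on
$\End(V^{\otimes k})$ with $\theta(x)=1$, then
\begin{equation}\label{CH2}
L^k-L^{k-1}c_1+\dots+(-1)^kc_k\,I=0,\qquad c_j=\theta(\sigma(j))\in\cL_j .
\end{equation}
Both identities hold with $k=p\le N^2$.
\end{prop}
\begin{proof}
By (\ref{key}) and the centrality of the $e_j$ in $\hH_k$, the left side of (\ref{CH1}) has the same image as
$$
\sum_\alpha a_\alpha T_kD_{k-1}\Big(\sum_j(-1)^jX_1^{k-j}e_j\Big)D_{k-1}^{-1}b_\alpha .
$$
The inner sum is $\prod_{i=1}^k(X_1-X_i)=0$. Multiplying (\ref{CH1}) by $D_k^{-1}$ on the left gives
$$
\sum_j(-1)^j\sum_{b,J'}(L^{k-j})_a^b\;(R_1^{-1}\cdots R_k^{-1})_{bJ}^{J'c}\;\sigma(j)_{J'}^{J''}=0
$$
for all $a,J,J'',c$. If $R$ is closed, so is $R^{-1}$, and by (\ref{cl}) the middle factor can be cancelled.
Hence $\sum_j(-1)^j(L^{k-j})_a^b\,\sigma(j)_{J'}^{J''}=0$ for all values of the indices. It remains to apply $\theta$.
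\end{proof}

In the setting of \cite{GPS1} the matrix $x=A_p$ has rank one. The last display in the proof of Proposition \ref{newton}
then shows that $\sigma(i)$ is $x$ times the element $\sigma_q(i)$ of that paper. So (\ref{N2}) and (\ref{CH2}) reduce to its two propositions.

Closedness cannot simply be dropped from (\ref{CH2}). For $R=qI$ and $N\ge2$ the algebra $\cL$ is free.
There $LG=cI$ forces $c=0$ and $G=0$, so $L$ satisfies no identity of that form.

We now show that the order $p$ is the best possible for each individual symmetry.

\begin{prop}\label{min}
{\rm(a)} Let $R$ be any Hecke symmetry. Suppose that $\sum_{i=0}^rY_{l+1}^{\,i}S_i\approx0$ for some $l$,
where $S_i\in\hH_l$, $S_r\in H_l$ and $S_r\not\approx0$. Then $r\ge p$.

\noindent
{\rm(b)} Let $R$ be closed. Suppose that $\sum_{i=0}^rL^ic_i=0$, where $c_r=1$ and the other $c_i\in\cL$ are arbitrary. Then $r\ge p$.
\end{prop}
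\begin{proof}
Passing to the component of degree $r$, we may assume that $S_i$ and $c_i$ have degree $r-i$.

(a) We prove by induction on $r<p$ that $\partial^r(\sum_iY_{l+1}^iS_i)\approx0$ implies $S_r\approx0$. This is trivial for $r=0$.
For $r\ge1$ put $G=\sum_{i\ge1}Y_{l+1}^{i-1}S_i$, $\gamma=\partial^{r-1}(D_l^{-1}G)$ and $Q_i=T_{l+r}\cdots T_i$.
Since $Y_{l+1}G=D_lX_1D_l^{-1}G$, formula (\ref{dXG}) gives
$$
0\approx\partial^rS_0+\sum_{i=1}^rQ_i(T_{i+1}\cdots T_r)Q_i^{-1}\gamma\,Q_i
=\partial^rS_0+\sum_{i=1}^rT_i\cdots T_{r-1}\,\gamma\,Q_i .
$$
Here $\partial^rS_0$ and $\gamma$ lie in $H_{l+r}$. By (\ref{B1}) and (\ref{B2}),
$$
Q_i=B_{l,r-1}^{-1}\,T_{l+r}\cdots T_{l+i}\,B_{l,r}.
$$
After multiplication by $B_{l,r}^{-1}\in H_{l+r}$ on the right, Lemma \ref{indep} applies and gives $\gamma\approx0$.
Thus $\partial^{r-1}G\approx0$, and the induction hypothesis applies to $G$.

(b) Let $1\le r<p$, let $G$ be an $N\times N$ matrix over $\cL_{r-1}$, and let $c\in\cL_r$. It suffices to prove that
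\begin{equation}\label{step}
\partial^r(LG+cI)=0\quad\Longrightarrow\quad\partial^{r-1}G=0 .
\end{equation}
Indeed, repeated use of (\ref{step}) reduces a monic identity of order less than $p$ to $I=0$.

We have $Z_r=X_1U_{r-1}Z_{r-1}D_{r-1}$. By (\ref{cl}) for $U_{r-1}=B_{1,r-1}$ and induction, the entries of $Z_d$ span $\cL_d$ for all $d$.
Using (\ref{cl}) once more, we find $\Gamma\in\End(V^{\otimes r})$ such that
$$
G=\Tr_{(2\dots r)}(U_{r-1}Z_{r-1}D_{r-1}\Gamma),\qquad\text{and hence}\qquad LG=\Tr_{(2\dots r)}(Z_r\Gamma).
$$
Put $\langle\Gamma\rangle=\sum_{w\in S_r}T_w\Gamma T_{w^{-1}}$, and let $\langle\Gamma\rangle'$ be the same sum over the $w$ fixing $1$.
By (\ref{dZ}),
$$
\partial^r\Tr(Z_r\Gamma M_1)=\Tr_{(r+1\dots2r)}\big(B_{r,r}\,(I\otimes\langle\Gamma M_1\rangle)\big).
$$
The hypothesis of (\ref{step}) makes this zero for traceless $M$, and then $\langle\Gamma M_1\rangle=0$ by (\ref{cl}).
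So $\langle\Gamma M_1\rangle=(\Tr M)\,g$ for all $M$, with a fixed $g\in\End(V^{\otimes r})$.

Adjoin a factor number $0$ on the left, and let $R_0$ act in the factors $0,1$. Let $M$ run through the entries of $\cC_1R_0$
with respect to the factor $0$. Since $\tr_{(1)}R_0=I$, we obtain
$$
g=\sum_{w\in S_r}T_w\Gamma\,\cC_1R_0T_{w^{-1}}=\sum_{i=1}^rD_{i-1}\langle\Gamma\rangle'\cC_1\;R_0R_1\cdots R_{i-1}.
$$
Reverse the order of the factors and apply Lemma \ref{indep} to $PRP$. As $\cC$ is invertible, $\langle\Gamma\rangle'=0$.

Finally, substitute (\ref{dZ}) into the formula for $G$. The factors $T_{w^{\pm1}}$, $w\in S_{r-1}$, pass outwards through
$U_{r-1}$ and $D_{r-1}$, and then act only in the traced spaces $2,\dots,r$. By cyclicity of the trace they combine with
$\Gamma$ into $\langle\Gamma\rangle'$. Hence $\partial^{r-1}G=0$.
\end{proof}

\section{The complete set of characteristic relations}

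In this section the field is $\mathbb C$ and $q$ is not a root of unity. The symmetry is still not assumed closed or even.
The algebras $H_k$ are now semisimple, with simple modules $S^\nu$ indexed by Young diagrams. By \cite[Sections 4, 5]{Hai},
there is a pair $(m|n)$, the {\em bi-rank} of $R$, such that $S^\nu$ occurs in $V^{\otimes|\nu|}$ if and only if $\nu_{m+1}\le n$.
We call such diagrams admissible. The smallest non-admissible diagram is a rectangle with $(m+1)(n+1)$ boxes, so
$$
p=mn+m+n .
$$

Let $\mu_1,\dots,\mu_{m+n}$ be indeterminates. Put $t_a=q^2$ for $a\le m$ and $t_a=q^{-2}$ for $a>m$.
The {\em model} $W_k$ is the space over $\mathbb C(\mu)$ with basis $v_w$, where $w$ runs through the words of length $k$
in the letters $1,\dots,m+n$. If $w_i=a$ and the letter $a$ occurs $c$ times before position $i$, put $z_i=t_a^{\,c}\mu_a$. Define
\begin{equation}\label{model}
X_iv_w=z_iv_w,\qquad
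T_iv_w=\frac{\lambda z_{i+1}}{z_{i+1}-z_i}\,v_w+\frac{qz_{i+1}-q^{-1}z_i}{z_{i+1}-z_i}\,v_{s_iw},
\end{equation}
where the last term is omitted if $w_i=w_{i+1}$. We shall see in the proof below that this is an action of $\hH_k$.

We use the following facts about seminormal forms (\cite{W} and \cite[Theorem 4.1]{Ram}). For a skew diagram $\nu/\kappa$
with $k$ boxes, formulas (\ref{model}) define a simple $\hH_k$-module $S^{\nu/\kappa}$ on the span of the standard tableaux.
Here $z_i=q^{2c}$, where $c$ is the content of the box containing $i$, and non-standard tableaux are replaced by zero.
Let $\ev_j:\hH_k\to H_{j+k}$ be the homomorphism $T_i\mapsto T_{j+i}$, $X_1\mapsto D_jU_j$. The pull-back of $S^\nu$ by $\ev_j$
is a direct sum of copies of the $S^{\nu/\kappa}$, and every $\kappa\subset\nu$ with $j$ boxes occurs.

\begin{prop}\label{all}
For $f\in\hH_k$ homogeneous of degree $d$, the following are equivalent:

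{\rm(a)} $f\approx0$;

{\rm(b)} the element $\partial^df\in H_{k+d}$ acts by zero on $V^{\otimes(k+d)}$;

{\rm(c)} $f$ acts by zero on $W_k$.
\end{prop}
\begin{proof}
Consider also the condition (c$'$): $\ev_j(f)\approx0$ for all $j\ge0$. It follows from (a), because
$L\mapsto D_jU_j$ is a representation of $\cL$ on $V^{\otimes j}$.

\smallskip
{\em (c$'$) is equivalent to (c).} Condition (c$'$) says that $f$ kills $S^{\nu/\kappa}$ for all admissible $\nu$.
For a composition $\mathbf k=(k_1,\dots,k_{m+n})$ of $k$, with zero parts allowed, consider the character of $\bigotimes_a\hH_{k_a}$
given by (\ref{model}) on the word $1^{k_1}2^{k_2}\cdots$. Let $M(\mathbf k)$ be the $\hH_k$-module over $\mathbb C[\mu]$ induced from it.
It is free of rank $k!/\prod k_a!$.

Given an admissible $\nu$, fill the first $m$ rows of $\nu/\kappa$ row by row, and fill the rest, which lies in the first $n$ columns,
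column by column. This tableau transforms by a specialization of one of our characters. So the simple module
$S^{\nu/\kappa}$ is a quotient of a specialization of some $M(\mathbf k)$.

Now let $\kappa$ be admissible, with all gaps in the sequences $\kappa_1>\dots>\kappa_m>n$ and $\kappa'_1>\dots>\kappa'_n>m$ greater than $k$
(the $\kappa'_b$ are the column lengths).
Form $\nu$ by adding $k_1,\dots,k_{m+n}$ boxes to these rows and columns. Standard tableaux of shape $\nu/\kappa$ are then just words in which the letter $a$ occurs $k_a$ times.
So $S^{\nu/\kappa}$ is a specialization of the corresponding block of $W_k$. By dimension it is also the specialization of $M(\mathbf k)$ at the same point.
These points are Zariski dense in $\mathbb C^{m+n}$. Hence (\ref{model}) is an action, and each of (c) and (c$'$)
is equivalent to the vanishing of $f$ on all $M(\mathbf k)$.

\smallskip
{\em (c$'$) implies (b).} If $f$ satisfies (c$'$), then so does $\varphi(f)$, since $\ev_j\varphi=\ev_{j+1}$. So does the conjugate
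$\psi(f)$ of $f$. As $\ev_j(X_1)$ is invertible, (\ref{diff}) shows that $\partial f$ satisfies (c$'$). Iterating, we get $\partial^df\approx0$.

\smallskip
{\em (b) implies (a).} We may assume $d\ge1$. Write $\tr^d$ for the functional $\tr$ applied in the last $d$ factors.

{\em Step 1.} There is $y\in H_{k+d}$ such that
\begin{equation}\label{fy}
f^{[l]}\approx\tr^d\big(Z_d^{[l+k]}\,y^{[l]}\big)\qquad\text{for all }l\ge0 .
\end{equation}
Indeed, $f$ is a sum of elements $hY_kf'$, with $h\in H_k$ and $f'$ of degree $d-1$, and
$hY_kf'\approx\tr_{(k+1)}(Y_{k+1}\cdot hT_kf')$. Repeat this with $hT_kf'\in\hH_{k+1}$. After $d$ steps the factor
$(Y_1\cdots Y_d)^{[k]}$ appears on the left. It lies in $(Z_dH_d)^{[k]}$, because $X_i=Y_iD_{i-1}U_{i-1}$ and $H_i$ commutes with
the later $Y$'s. The computation is unchanged by a shift.

{\em Step 2.} We compute $\partial^df$. For $K\ge d$, formulas (\ref{B2}) and (\ref{B1}) give
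$\tr_{(K+d)}B_{K,d}\approx D_{K-1}B_{K,d-1}$. Hence
\begin{equation}\label{Om}
\tr^dB_{K,d}\approx\Omega_K:=D_{K-1}^{\,d},\qquad\Omega_Kh=h^{[K-d]}\Omega_K\quad(h\in H_d).
\end{equation}
The second formula holds since $D_{K-1}^K$ is central in $H_K$ and $D_{K-1}^{-1}T_iD_{K-1}=T_{i+1}$ for $i\le K-2$.
Take $l=0$ in (\ref{fy}), write $Z_d^{[k]}=B_{k,d}Z_dB_{k,d}^{-1}$, and apply (\ref{dZ}). With $K=k+d$ we find
$$
\partial^df\approx\sum_{w\in S_d}\tr^d\Big(B_{K,d}\,T_w\,(T_{w^{-1}}B_{k,d}^{-1}y)^{[d]}\Big)
\approx\sum_{w\in S_d}T_{w^{-1}}B_{k,d}^{-1}\,y\,\Omega_KT_w=B_{k,d}^{-1}\,\tilde y\,\Omega_K,
$$
where $\tilde y=\sum_wT_{w^{-1}}^{[k]}\,y\,T_w^{[k]}$. So (b) means that $\tilde y\approx0$.

{\em Step 3.} There are $l\ge d$ and $\xi,a_\alpha,b_\alpha\in H_l$ with
\begin{equation}\label{xi}
\xi\approx\sum_\alpha a_\alpha B_{l,d}\,b_\alpha,\qquad\xi\not\approx0 .
\end{equation}
We argue as in \cite{EP}. The elements $\beta_i=B_{d,d}^{[(i-1)d]}$ satisfy the braid relations. Let $s\ge1$ be minimal such that the
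$(s+1)!$ positive permutation braids in $\beta_1,\dots,\beta_s$ have linearly dependent images. It exists because
$(s+1)!>N^{2d(s+1)}$ for large $s$. Put $l=sd$. By minimality, a dependence has the form
$$
\sum_{j\le i}g_j\,\beta_s\cdots\beta_j\approx0,\qquad i\le s+1,\quad g_j\in H_l,\quad g_i\not\approx0 .
$$
Multiply it on the right by $(\beta_s\cdots\beta_i)^{-1}$, and use
$(\beta_s\cdots\beta_j)\beta_c=\beta_{c-1}(\beta_s\cdots\beta_j)$ for $j<c\le s$. Since $B_{l,d}=\beta_s\cdots\beta_1$,
we obtain (\ref{xi}) with $\xi=g_i$.

{\em Step 4.} Now put $K=l+k$ and $\Phi(F)=\tr^d(Z_d^{[K]}F)$ for $F\in H_{K+d}$.
If $F=aB_{K,d}\,b$ with $a,b\in H_K$, and $h\in H_d$, then by (\ref{B1}) and (\ref{Om})
\begin{equation}\label{cyc}
\Phi(h^{[K]}F)\approx a\,\Omega_KZ_dh\,b=a\,h^{[K-d]}\Omega_KZ_d\,b\approx\Phi(Fh^{[K]}).
\end{equation}
Let $u\in H_{k+d}$. Multiply (\ref{xi}) by $B_{k,d}^{[l]}$ on the left and by $(B_{k,d}^{-1}u)^{[l]}$ on the right. This gives
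$$
\xi\,u^{[l]}\approx\sum_\alpha a_\alpha(B_{k,d}^{-1}u)^{[l-d]}\,B_{K,d}\,b_\alpha .
$$
So the two ends of (\ref{cyc}) agree for every $F=\xi u^{[l]}$.

The element $z=\sum_{w\in S_d}T_wT_{w^{-1}}$ is central and invertible in $H_d$: it acts on a simple module by the product of
its dimension and its Schur element \cite[Chapter 7]{GP}. By (\ref{fy}), (\ref{cyc}) and Step 2,
$$
\xi f^{[l]}\approx\Phi(\xi y^{[l]})\approx\Phi\big(\xi\,(z^{-1})^{[K]}\,\tilde y^{[l]}\big)\approx0 .
$$
The image of the left side is conjugate to $f\otimes\xi$. As $\xi\not\approx0$, we conclude that $f\approx0$.
\end{proof}

By rescaling the $\mu_a$, conditions (a) and (c) are equivalent for inhomogeneous $f$ as well.
This determines the least order of a non-monic identity.

\begin{prop}\label{short}
Let $r=m+n$ and $\Delta=\prod_{i\ne j}(X_i-q^2X_j)$, where $1\le i,j\le r$. Then $\Delta\not\approx0$ and
$$
\sum_{j=0}^r(-1)^j\,Y_{r+1}^{\,r-j}\,\Delta\,e_j(X_1,\dots,X_r)\approx0 .
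$$
Conversely, if $\sum_{i<r}Y_{l+1}^{\,i}S_i\approx0$ with $S_i\in\hH_l$, then all $S_i\approx0$.
\end{prop}
\begin{proof}
We work in the model. The element $\Delta$ kills $v_w$ exactly when there is a repetition among the first $r$ letters of $w$.
On the other words $e_j(X_1,\dots,X_r)$ acts as $e_j(\mu)$. The operator $Y_{r+1}$ is conjugate to $X_1$, so it is annihilated by
$\prod_a(u-\mu_a)$. This proves the first assertion.

For the converse, fix a letter $b$, and let $\pi$ be the projection of $W_{l+1}$ onto the span of the words beginning with $b$.
The identity gives $\pi D_l^{-1}\sum_i\mu_b^iS_i=0$. Each $S_i$ acts on the span of the words $wb$ as it does on $W_l$.
When $\mu_b\to\infty$, all entries of the $T_i$ have finite limits. In the limit, $T_i^{-1}$ sends $v_{\dots ab\dots}$ to
$q\,v_{\dots ba\dots}$ for $a\ne b$, and it rescales $v_{\dots bb\dots}$. So $D_l^{-1}v_{wb}$ tends to a nonzero multiple of $v_{bw}$.
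Hence $\pi D_l^{-1}$ is injective on the span of the $v_{wb}$, and $\sum_i\mu_b^iS_i=0$ on $W_l$.
A polynomial of degree less than $r$ with $r$ distinct roots is zero, so all $S_i$ vanish on $W_l$.
\end{proof}

We end with a remark on what remains. Proposition \ref{all} shows that all relations between $L$ and the $R_i$ depend only on $q$ and
the bi-rank, and not on $N$ or on closedness. At roots of unity and in positive characteristic we have determined the least monic order,
but not the complete set of relations. We also do not know whether a non-closed symmetry can ever satisfy an identity of the
form (\ref{CH2}), or whether Proposition \ref{CH} extends to all $R$-matrices.

\end{document}
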